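# A short proof of the central limit theorem and influence function for the MCD estimators at general multivariate distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Cator and Lopuhaä on the asymptotic expansion and asymptotic normality of the minimum covariance determinant estimators. The estimator is itself an MCD functional, continuity of the functional follows from Fatou's lemma, and a single deterministic expansion yields both the central limit theorem and the influence function. No empirical process theory is used. The expansion is obtained almost surely, and the original conditions on atoms and on the mass near the boundary of the minimizing ellipsoid need not be assumed.

## 1. Introduction

Let $X_1,X_2,\ldots$ be independent with distribution $P$ on $\mathbb R^k$, and fix $0<\gamma<1$. To a set of indices $S\subset\{1,\ldots,n\}$ attach

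$$
\widehat T_n(S)=\frac1{|S|}\sum_{i\in S}X_i,\qquad
\widehat C_n(S)=\frac1{|S|}\sum_{i\in S}\bigl(X_i-\widehat T_n(S)\bigr)\bigl(X_i-\widehat T_n(S)\bigr)'.
$$

Rousseeuw's minimum covariance determinant (MCD) estimator [13] is the value of this pair at a set $S_n$ that minimizes $\det\widehat C_n(S)$ subject to $|S|\ge\lceil n\gamma\rceil$.

For unimodal elliptical densities, Butler, Davies and Jhun [4] proved that the location estimator is asymptotically normal, and Croux and Haesbroeck [8] computed the influence function of the scatter functional. The general result is due to Cator and Lopuhaä [7, Theorems 5.1 and 5.2]. It assumes neither symmetry nor moments. Its main hypothesis is the non-singularity of a certain derivative, for which sufficient conditions are given in [6]. We know of no other proof of the general theorem, and recent work such as [11] still builds on [7].

The proof in [7] begins by reducing to trimming functions with bounded support. It obtains continuity of the functional from weak\* compactness in $L^\infty$ and uniform convergence over ellipsoids. A second series of lemmas handles the estimator, which is not identified with a functional. The expansion then rests on stochastic equicontinuity for classes with polynomial discrimination [12].

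The purpose of this paper is to show that none of these steps is needed. They are replaced by three observations.

1. The covariance determinant of a measure equals the determinant of the second moment matrix of $(1,x)$, and this matrix is linear in the measure. Under weak limits it can only decrease, and a decrease would contradict minimality. This gives existence and continuity.
2. The estimator is exactly an MCD functional of the empirical measure, at level $\lceil n\gamma\rceil/n$. If the level is allowed to vary, one argument covers both estimator and functional.
3. Ellipsoids increase with their radius. Hence the estimating equations need to be controlled only on a lattice, where Bernstein's inequality and a union bound suffice.

The ingredients have a history. The estimating function is that of [7]. Trimming functions go back to Gordaliza [9], and weak compactness of sets of trimmed measures appears in Cascos and López-Díaz [5]. Passing from $x$ to $(1,x)$ is a standard device in optimal design [16]. Comparing determinants through traces is the idea of the C-step of Rousseeuw and Van Driessen [14], and is also used in [7]. The concave relaxation of the sample problem was used for computation by Schyns, Haesbroeck and Critchley [15]. The combination of a grid, monotonicity and Bernstein's inequality is Bahadur's method for quantiles [1], and we normalize increments as Huber does [10]. Our contribution is to assemble these into a short proof. We use no result of [7], only textbook facts on weak convergence [2], Minkowski's determinant inequality and Bernstein's inequality.

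Section 2 sets up the functional and identifies the estimator with it. Section 3 treats existence and the separating ellipsoid, and Section 4 treats continuity. The central limit theorem and the influence function are in Section 5. The proofs are collected in the Appendix.

## 2. Definition

We write $Qf=\int f\,dQ$, and $P_n$ for the empirical measure. Norms are Euclidean (Frobenius for matrices), and $\succeq$ is the positive semidefinite order.

For a probability measure $Q$ on $\mathbb R^k$ and a level $0<\alpha<1$, let $\mathcal K(Q,\alpha)$ be the set of probability measures $\nu$ that have finite second moments and satisfy $\alpha\nu\le Q$. Each such measure has the form $\nu=\phi Q/\alpha$, with $0\le\phi\le1$ and $Q\phi=\alpha$. Denote its mean and covariance matrix by $T(\nu)$ and $C(\nu)$. We call $\nu$ a *minimizer at* $(Q,\alpha)$ if it minimizes $\det C(\nu)$ over $\mathcal K(Q,\alpha)$.

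This agrees with the definition in [7], which uses the mean and covariance of $\phi Q/Q\phi$ for $0\le\phi\le1$ with $Q\phi\ge\alpha$ and $Q(\|x\|^2\phi)<\infty$. Those measures are precisely the members of $\mathcal K(Q,\alpha)$.

Let $V=\mathbb R^k\times\mathrm{Sym}(k)\times\mathbb R$ and $e=(0,0,1)\in V$. We identify $V$ with $\mathbb R^d$ by an orthonormal basis containing $e$. A *parameter* is a point $\theta=(m,G,r)\in V$ with $G$ positive definite and $r>0$. Put

$$
u_\theta(x)=G^{-1}(x-m),\qquad E_\theta=\{x:\|u_\theta(x)\|\le r\},\qquad
g_\theta=\bigl(u_\theta,\;u_\theta u_\theta'-I_k,\;1\bigr).
$$

Replacing $\theta$ by $\theta+se$ increases the radius of $E_\theta$ by $s$ and leaves $g_\theta$ unchanged.

A minimizer $\nu$ with non-singular covariance determines $\theta=(m,G,r)$ through

$$
m=T(\nu),\qquad G=C(\nu)^{1/2},\qquad r=\inf\bigl\{s>0:Q\{x:\|G^{-1}(x-m)\|\le s\}\ge\alpha\bigr\}. \tag{2.1}
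$$

We call $\theta$ an *MCD functional at* $(Q,\alpha)$. The estimator $\widehat\theta_n=(\widehat\mu_n,\widehat\Gamma_n,\widehat\rho_n)$ is defined by the same formulas from $\widehat T_n(S_n)$ and $\widehat C_n(S_n)$, with $Q=P_n$ and $\alpha=\gamma$.

Finally, let $z=(1,x')'\in\mathbb R^{k+1}$ and

$$
M(\nu)=\int zz'\,d\nu=\begin{pmatrix}1&T(\nu)'\\ T(\nu)&C(\nu)+T(\nu)T(\nu)'\end{pmatrix}.
$$

Block elimination gives

$$
\det M(\nu)=\det C(\nu),\qquad z'M(\nu)^{-1}z=1+\bigl(x-T(\nu)\bigr)'C(\nu)^{-1}\bigl(x-T(\nu)\bigr), \tag{2.2}
$$

the second identity when $C(\nu)$ is non-singular. So we may minimize $\det M(\nu)$ instead of $\det C(\nu)$. A first consequence is that the estimator needs no separate theory.

**Proposition 2.1.** *Let $\gamma_n=\lceil n\gamma\rceil/n<1$. Then $|S_n|^{-1}\sum_{i\in S_n}\delta_{X_i}$ is a minimizer at $(P_n,\gamma_n)$. If $\widehat C_n(S_n)$ is non-singular, $\widehat\theta_n$ is an MCD functional at $(P_n,\gamma_n)$.*

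## 3. Existence and characterization

Degenerate minimizers are ruled out by the condition

$$
Q(H)<\alpha\quad\text{for every hyperplane }H\subset\mathbb R^k. \tag{3.1}
$$

Under (3.1), no $\nu\in\mathcal K(Q,\alpha)$ is carried by a hyperplane, so $C(\nu)$ is non-singular. Moreover, $0<r<\infty$ in (2.1). The following compactness statement serves for both existence and continuity.

**Proposition 3.1.** *Let $Q_n\to Q$ weakly and $\alpha_n\to\alpha$, where $(Q,\alpha)$ satisfies (3.1).*

*(i) For all large $n$, $(Q_n,\alpha_n)$ satisfies (3.1).*

*(ii) If $\nu_n\in\mathcal K(Q_n,\alpha_n)$ and $\det M(\nu_n)$ is bounded, then a subsequence of $M(\nu_n)$ converges to a matrix $M_*$, and $M_*\succeq M(\nu)\succ0$ for some $\nu\in\mathcal K(Q,\alpha)$.*

**Theorem 3.1.** *If $(Q,\alpha)$ satisfies (3.1), then a minimizer exists. Every minimizer, with corresponding functional $\theta$, can be written as $\phi Q/\alpha$, where*

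$$
\mathbf 1_{E_\theta^\circ}\le\phi\le\mathbf 1_{E_\theta}\qquad\text{and}\qquad Q(\phi g_\theta)=\alpha e. \tag{3.2}
$$

Theorem 3.2 in [7] also describes $\phi$ on the boundary $\partial E_\theta$. We do not need that description.

## 4. Continuity of the MCD functional

From now on we assume the following.

**(C1)** The pair $(P,\gamma)$ satisfies (3.1), and the MCD functional $\theta_0=(\mu_0,\Gamma_0,\rho_0)$ at $(P,\gamma)$ is unique.

By (2.1), uniqueness of $\theta_0$ is the same as uniqueness of $(\mu_0,\Sigma_0)$, where $\Sigma_0=\Gamma_0^2$. Write $E_0=E_{\theta_0}$ and $E^s=E_{\theta_0+se}$. In this section we also use a condition on the boundary of $E_0$.

**(C2)** $P(\partial E_0)=0$, and $P(E^s)>\gamma$ for all $s>0$.

**Theorem 4.1.** *Assume (C1) and (C2). Let $Q_n\to P$ weakly and $\alpha_n\to\gamma$. Then MCD functionals $\theta_n$ at $(Q_n,\alpha_n)$ exist for all large $n$, and $\theta_n\to\theta_0$ however they are chosen.*

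Since $P_n\to P$ weakly with probability one, this theorem and Proposition 2.1 give strong consistency of $\widehat\theta_n$.

## 5. Asymptotic normality and influence function

As in [7], define

$$
\Psi_\theta=\mathbf 1_{E_\theta}\,g_\theta-\gamma e,\qquad \Lambda(\theta)=P\Psi_\theta,
$$

and write $\Psi_0=\Psi_{\theta_0}$. Our last condition is the following.

**(C3)** The map $\Lambda$ is differentiable at $\theta_0$, and $D=\Lambda'(\theta_0)$ is non-singular.

It makes (C2) redundant.

**Lemma 5.1.** *Conditions (C1) and (C3) imply (C2) and $\Lambda(\theta_0)=0$.*

Both main results are special cases of the next proposition, which involves no randomness.

**Proposition 5.1.** *Assume (C1) and (C3). Let $0<\varepsilon_n\to0$, let $Q_n\to P$ weakly, and let $\alpha_n=\gamma+o(\varepsilon_n)$. Suppose that*

$$
(Q_n-P)(\Psi_{\eta_n}-\Psi_0)=o\bigl(\|\eta_n-\theta_0\|+\varepsilon_n\bigr) \tag{5.1}
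$$

*for every sequence $\eta_n\to\theta_0$ with $\eta_n\in\theta_0+\varepsilon_n^2\mathbb Z^d$. Then any MCD functionals $\theta_n$ at $(Q_n,\alpha_n)$ satisfy*

$$
\theta_n-\theta_0=-D^{-1}Q_n\Psi_0+o\bigl(\|Q_n\Psi_0\|+\varepsilon_n\bigr).
$$

Applied to empirical measures, it gives the central limit theorem.

**Theorem 5.1.** *Assume (C1) and (C3). Let $\theta_n$ denote either the MCD estimator $\widehat\theta_n$ or an MCD functional at $(P_n,\gamma)$. With probability one, $\theta_n$ is defined for all large $n$ and, for every choice of minimizers,*

$$
\theta_n-\theta_0=-D^{-1}P_n\Psi_0+o\bigl(\|P_n\Psi_0\|+n^{-1/2}\bigr). \tag{5.2}
$$

*In particular, for measurable choices,*

$$
\theta_n-\theta_0=-\Lambda'(\theta_0)^{-1}\frac1n\sum_{i=1}^n\bigl(\Psi_0(X_i)-\mathbb E\Psi_0(X_i)\bigr)+o_{\mathbb P}(n^{-1/2}), \tag{5.3}
$$

*and $\sqrt n(\theta_n-\theta_0)$ converges in law to $N\bigl(0,D^{-1}\Omega(D^{-1})'\bigr)$, where $\Omega$ is the covariance matrix of $\Psi_0(X_1)$.*

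This contains both parts of Theorem 5.1 in [7]. That theorem assumes (C2) in addition to (C1) and (C3), and for the functional at $P_n$ it also assumes that $P$ has no atoms. The value $\gamma=1$ is allowed in the definitions of [7], but (C2) excludes it from the theorem. Asymptotic normality of the covariance estimator follows from

$$
\widehat C_n(S_n)-\Sigma_0=\Gamma_0(\widehat\Gamma_n-\Gamma_0)+(\widehat\Gamma_n-\Gamma_0)\Gamma_0+O_{\mathbb P}(n^{-1}).
$$

Applied to point contaminations, Proposition 5.1 gives the influence function.

**Theorem 5.2.** *Assume (C1) and (C3), and let $x\notin\partial E_0$. For all small $\varepsilon>0$, MCD functionals $\theta_{\varepsilon,x}$ at $\bigl((1-\varepsilon)P+\varepsilon\delta_x,\gamma\bigr)$ exist, and every choice satisfies*

$$
\lim_{\varepsilon\downarrow0}\frac{\theta_{\varepsilon,x}-\theta_0}{\varepsilon}=-\Lambda'(\theta_0)^{-1}\Psi_0(x).
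$$

This is Theorem 5.2 in [7], without the requirement that $P$ vanish on the boundary of every ellipsoid.

## Appendix

### A.1. Proofs of existence and characterization (Sections 2 and 3)

**Proof of Proposition 2.1.** Let $h=\lceil n\gamma\rceil$. The members of $\mathcal K(P_n,\gamma_n)$ are the measures $\nu_w=h^{-1}\sum_iw_i\delta_{X_i}$, where $w$ ranges over the polytope

$$
W=\Bigl\{w\in[0,1]^n:\sum_iw_i=h\Bigr\}.
$$

They include the uniform distribution on every subsample of size at least $h$. The vertices of $W$ are the indicators of sets of size $h$, because a point of $W$ with one fractional coordinate has two, and these can be moved in opposite directions.

By Minkowski's inequality, $\det^{1/(k+1)}$ is concave on the positive semidefinite matrices of order $k+1$. Since $M(\nu_w)$ is linear in $w$, the minimum of $\det M(\nu_w)$ is attained at a vertex. This proves the first claim. The second follows because $P_n(E)\ge\gamma$ if and only if $P_n(E)\ge\gamma_n$. ∎

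**Proof of Proposition 3.1.** Let $\nu_n$ be any probability measures with $\alpha_n\nu_n\le Q_n$. They are tight because the $Q_n$ are, so we may pass to a subsequence along which $\nu_n\to\nu$ weakly. Testing against bounded continuous functions $f\ge0$ shows that $\alpha\nu\le Q$. Hence $\nu(H)<1$ for every hyperplane $H$.

Suppose $a_n\to a\ne0$ in $\mathbb R^{k+1}$. The law of $a_n'z$ under $\nu_n$ converges weakly to that of $a'z$ under $\nu$, and $\{x:a'z=0\}$ is a hyperplane or empty. Fatou's lemma for weak convergence therefore gives

$$
\liminf_{n\to\infty}\int(a_n'z)^2\,d\nu_n\ \ge\ \int(a'z)^2\,d\nu\ >\ 0. \tag{A.1}
$$

Since the unit sphere is compact, it follows that $\int(a_n'z)^2\,d\nu_n$ cannot tend to zero along any further subsequence, for any unit vectors $a_n$.

(i) If $Q_n(H_n)\ge\alpha_n$ for infinitely many $n$, with $H_n=\{x:a_n'z=0\}$ and $\|a_n\|=1$, then $\nu_n=Q_n(\,\cdot\mid H_n)$ contradicts the last statement.

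(ii) The same statement keeps the smallest eigenvalue of $M(\nu_n)$ away from zero along the subsequence. The determinants are bounded, so the matrices are bounded, and a further subsequence converges to some $M_*$. Now (A.1) with $a_n=a$ shows that $\nu$ has finite second moments and that $M_*\succeq M(\nu)\succ0$. ∎

**Proof of Theorem 3.1.** The set $\mathcal K(Q,\alpha)$ contains $Q(\,\cdot\mid B)$ for a large ball $B$, so it is not empty. Apply Proposition 3.1(ii) to a minimizing sequence, with $Q_n=Q$ and $\alpha_n=\alpha$. The resulting $\nu$ satisfies $\det M(\nu)\le\det M_*$, and $\det M_*$ is the infimum. So $\nu$ is a minimizer.

Now let $\nu=\phi Q/\alpha$ be any minimizer, with functional $\theta=(m,G,r)$. By (2.1), $Q(E_\theta^\circ)\le\alpha\le Q(E_\theta)$. Choose $\psi$ with $\mathbf 1_{E_\theta^\circ}\le\psi\le\mathbf 1_{E_\theta}$ and $Q\psi=\alpha$, and put $\tilde\nu=\psi Q/\alpha\in\mathcal K(Q,\alpha)$.

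The eigenvalues of $M(\nu)^{-1}M(\tilde\nu)$ are non-negative, and by minimality their product is at least $1$. By the inequality of arithmetic and geometric means,

$$
\int z'M(\nu)^{-1}z\,d\tilde\nu=\operatorname{Tr}\bigl(M(\nu)^{-1}M(\tilde\nu)\bigr)\ \ge\ k+1=\int z'M(\nu)^{-1}z\,d\nu .
$$

By (2.2) and $Q\psi=Q\phi$, this says that

$$
Q\bigl[(\psi-\phi)(\|u_\theta\|^2-r^2)\bigr]\ge0.
$$

The integrand is nowhere positive, so it vanishes $Q$-almost everywhere. Thus $\phi=\psi$ almost everywhere off $\partial E_\theta$. Changing $\phi$ on a null set gives the first part of (3.2). The second part restates that $u_\theta$ has mean zero and covariance $I_k$ under $\nu$. ∎

### A.2. Proof of continuity (Section 4)

**Proof of Theorem 4.1.** Existence follows from Proposition 3.1(i) and Theorem 3.1. Let $\nu_n$ be a minimizer corresponding to $\theta_n=(m_n,G_n,r_n)$. By (3.2) and (C2), the minimizer at $(P,\gamma)$ is $\nu_0=P(\,\cdot\mid E_0)$.

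All but countably many $s>0$ satisfy $P(\partial E^s)=0$. For such $s$ we have $Q_n(E^s)\to P(E^s)>\gamma$, so $Q_n(\,\cdot\mid E^s)\in\mathcal K(Q_n,\alpha_n)$ eventually. Its moment matrix converges to that of $P(\,\cdot\mid E^s)$, because $zz'\mathbf 1_{E^s}$ is bounded and $P$-almost everywhere continuous. Using the minimality of $\nu_n$ and then letting $s\downarrow0$, we obtain

$$
\limsup_{n\to\infty}\det M(\nu_n)\le\det M(\nu_0).
$$

By Proposition 3.1(ii), every subsequence has a further subsequence along which $M(\nu_n)\to M_*\succeq M(\nu)\succ0$, with $\nu\in\mathcal K(P,\gamma)$. Then

$$
\det M(\nu)\le\det M_*\le\det M(\nu_0)\le\det M(\nu).
$$

So $\nu$ is a minimizer, and $M(\nu)=M(\nu_0)$ by uniqueness. Also, the eigenvalues of $M(\nu)^{-1}M_*$ are at least $1$ and have product $1$, so $M_*=M(\nu)$. Hence $M(\nu_n)\to M(\nu_0)$, which means that $m_n\to\mu_0$ and $G_n\to\Gamma_0$.

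It follows that the law of $\|u_{\theta_n}\|$ under $Q_n$ converges weakly to the law of $\|u_{\theta_0}\|$ under $P$. Call their distribution functions $F_n$ and $F$. By (2.1) and (C2), $F(\rho_0-s)<\gamma<F(\rho_0+s)$ for all $s>0$. If $\rho_0\pm s$ are continuity points of $F$, then eventually $F_n(\rho_0-s)<\alpha_n<F_n(\rho_0+s)$, so that $|r_n-\rho_0|\le s$. Thus $r_n\to\rho_0$. ∎

### A.3. Proofs of asymptotic normality and the influence function (Section 5)

**Proof of Lemma 5.1.** The last coordinate of $\Lambda(\theta_0+se)$ is $P(E^s)-\gamma$. It is negative for $s<0$, non-negative for $s\ge0$, and continuous at $s=0$. Hence $P(E_0)=\gamma$ and $P(\partial E_0)=0$, and (3.2) gives $\Lambda(\theta_0)=0$. If $P(E^s)=\gamma$ for some $s>0$, then $\Lambda(\theta_0+te)$ is constant for $0\le t\le s$. This gives $De=0$, contrary to (C3). ∎

The remaining proofs rest on one pointwise inequality. Fix a closed ball $U$ of parameters centred at $\theta_0$, and a closed ball $B\subset\mathbb R^k$ that contains $E_\theta$ for all $\theta\in U$. Since $u_\theta(x)$ is smooth in $(\theta,x)$, there is a constant $L\ge1$ such that, for all $x\in B$,

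- $\|g_\theta(x)\|\le L$ for all $\theta\in U$;
- both $g_\theta(x)$ and $\|u_\theta(x)\|-r$ are $L$-Lipschitz functions of $\theta=(m,G,r)\in U$.

**Lemma A.1.** *Let $\theta,\eta,\eta\pm se\in U$, where $s>L\|\theta-\eta\|$. If $\mathbf 1_{E_\theta^\circ}\le\phi\le\mathbf 1_{E_\theta}$, then at every point of $\mathbb R^k$,*

$$
\|\phi g_\theta-\gamma e-\Psi_\eta\|\le s+L\,\langle e,\Psi_{\eta+se}-\Psi_{\eta-se}\rangle. \tag{A.2}
$$

**Proof.** The Lipschitz bound on $\|u_\theta\|-r$ gives $E_{\eta-se}\subset E_\theta^\circ\subset E_\theta\subset E_{\eta+se}$. Therefore

$$
|\phi-\mathbf 1_{E_\eta}|\le\mathbf 1_{E_{\eta+se}}-\mathbf 1_{E_{\eta-se}}=\langle e,\Psi_{\eta+se}-\Psi_{\eta-se}\rangle.
$$

Now write $\phi g_\theta-\gamma e-\Psi_\eta=\phi(g_\theta-g_\eta)+(\phi-\mathbf 1_{E_\eta})g_\eta$. This vanishes outside $B$, and on $B$ we have $\|g_\theta-g_\eta\|\le s$ and $\|g_\eta\|\le L$. ∎

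**Proof of Proposition 5.1.** By Lemma 5.1 and Theorem 4.1, $\theta_n\to\theta_0$. Put $\Delta_n=\|\theta_n-\theta_0\|+\varepsilon_n$. Let $\eta_n$ be a point of the lattice $\theta_0+\varepsilon_n^2\mathbb Z^d$ nearest to $\theta_n$. Let $s_n=N\varepsilon_n^2$ for a fixed integer $N>L\sqrt d$, so that $s_n>L\|\theta_n-\eta_n\|$.

The three points $\eta_n$ and $\eta_n\pm s_ne$ belong to the lattice and lie within $O(\varepsilon_n^2)=o(\Delta_n)$ of $\theta_n$. For each of them, (5.1) and (C3) give

$$
\begin{aligned}
Q_n\Psi_\eta&=Q_n\Psi_0+\Lambda(\eta)-\Lambda(\theta_0)+(Q_n-P)(\Psi_\eta-\Psi_0)\\
&=Q_n\Psi_0+D(\theta_n-\theta_0)+o(\Delta_n).
\end{aligned} \tag{A.3}
$$

For large $n$, Theorem 3.1 provides $\phi_n$ satisfying (3.2) at $(Q_n,\alpha_n)$. Integrate (A.2) with respect to $Q_n$, taking $(\theta,\eta,s,\phi)=(\theta_n,\eta_n,s_n,\phi_n)$. Since $Q_n(\phi_ng_{\theta_n})=\alpha_ne$, we find

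$$
\|(\alpha_n-\gamma)e-Q_n\Psi_{\eta_n}\|\le s_n+L\,\|Q_n\Psi_{\eta_n+s_ne}-Q_n\Psi_{\eta_n-s_ne}\|.
$$

By (A.3) the right-hand side is $o(\Delta_n)$, and so is $\alpha_n-\gamma$. Thus $Q_n\Psi_{\eta_n}=o(\Delta_n)$, and (A.3) at $\eta_n$ becomes

$$
\theta_n-\theta_0=-D^{-1}Q_n\Psi_0+o(\Delta_n).
$$

Taking norms gives $\Delta_n\le\|D^{-1}Q_n\Psi_0\|+\varepsilon_n+o(\Delta_n)$. Hence $\Delta_n=O(\|Q_n\Psi_0\|+\varepsilon_n)$, which completes the proof. ∎

**Proof of Theorem 5.1.** We verify (5.1) almost surely, for $Q_n=P_n$ and $\varepsilon_n=n^{-1/2}$.

For $\theta\ne\theta_0$ close to $\theta_0$, use (A.2) with $\eta=\theta_0$, $\phi=\mathbf 1_{E_\theta}$ and $s=2L\|\theta-\theta_0\|$. Integrating with respect to $P$ and using (C3), we get

$$
P\|\Psi_\theta-\Psi_0\|\le s+L\|\Lambda(\theta_0+se)-\Lambda(\theta_0-se)\|=O(\|\theta-\theta_0\|).
$$

So there are a ball $U_0\subset U$ around $\theta_0$ and a constant $c$ such that, for $\theta\in U_0$, each coordinate $f$ of $\Psi_\theta-\Psi_0$ satisfies $|f|\le2L$ and $Pf^2\le c\|\theta-\theta_0\|$.

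Bernstein's inequality [3, Chapter 2] implies that, for $|f|\le b$ and $t>0$,

$$
\mathbb P\bigl(|(P_n-P)f|>t\bigr)\le2\exp\Bigl(-\frac{nt^2}{2Pf^2+2bt}\Bigr).
$$

Take $b=2L$ and $t=\tau(\|\theta-\theta_0\|+n^{-1/2})$, with $0<\tau\le1$. The denominator is at most $(2c+4L)(\|\theta-\theta_0\|+n^{-1/2})$, so the probability is at most

$$
2\exp\Bigl(-\frac{\tau^2\sqrt n}{2c+4L}\Bigr).
$$

The set $\mathcal G_n=U_0\cap(\theta_0+n^{-1}\mathbb Z^d)$ has $O(n^d)$ points. A union bound and the Borel–Cantelli lemma, applied for $\tau=1,\frac12,\frac13,\ldots$, show that

$$
\max_{\theta\in\mathcal G_n}\frac{\|(P_n-P)(\Psi_\theta-\Psi_0)\|}{\|\theta-\theta_0\|+n^{-1/2}}\to0\qquad\text{almost surely.}
$$

Fix an outcome for which this holds and $P_n\to P$ weakly. Then (5.1) is satisfied. By Proposition 3.1(i), both $(P_n,\gamma)$ and $(P_n,\gamma_n)$ eventually satisfy (3.1), so the functional and the estimator are defined. Proposition 5.1 with $\alpha_n=\gamma$ gives (5.2) for the functional. With $\alpha_n=\gamma_n=\gamma+O(n^{-1})$ it gives (5.2) for the estimator, by Proposition 2.1.

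Finally, $\Psi_0$ is bounded and $P\Psi_0=0$, so $\sqrt n\,P_n\Psi_0$ converges in law to $N(0,\Omega)$. The remainder in (5.2) is therefore $o_{\mathbb P}(n^{-1/2})$, which proves (5.3) and asymptotic normality. ∎

**Proof of Theorem 5.2.** Take any sequence $\varepsilon_n\downarrow0$, and put $Q_n=(1-\varepsilon_n)P+\varepsilon_n\delta_x$ and $\alpha_n=\gamma$. Functionals exist for large $n$ by Theorem 4.1. Since $x\notin\partial E_0$, the map $\theta\mapsto\Psi_\theta(x)$ is continuous at $\theta_0$. Hence, whenever $\eta_n\to\theta_0$,

$$
(Q_n-P)(\Psi_{\eta_n}-\Psi_0)=\varepsilon_n\bigl(\Psi_{\eta_n}(x)-\Psi_0(x)-\Lambda(\eta_n)+\Lambda(\theta_0)\bigr)=o(\varepsilon_n).
$$

So Proposition 5.1 applies, and $Q_n\Psi_0=\varepsilon_n\Psi_0(x)$ gives the stated limit. ∎
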